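\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{proof}[1][Proof:]
 {\noindent{\bf #1} }{\hspace*{0pt}\hfill$\Box$\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FOL}{\mathrm{FOL}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\CMSOL}{\mathrm{CMSOL}}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\SLIN}{\#\mathrm{LIN}}
\newcommand{\ModP}{\mathrm{Mod}_m\mathrm{P}}
\newcommand{\hgt}{\mathrm{ht}}
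\newcommand{\ix}{\mathrm{ix}}
\newcommand{\bin}{\mathrm{bin}}

\title{Beyond the Specker-Blatter Theorem:\\ The Residues of First Order Counting Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Specker-Blatter Theorem, the number of models on $[n]$ of a monadic second order
sentence with relations of arity at most two is ultimately periodic modulo every $m$.
For each prime $p$, Fischer and Makowsky found a first order sentence with one ternary
relation for which this fails modulo $p$. We determine how far the failure goes.
\begin{enumerate}[(i)]
\item
A single first order sentence about $3$-uniform hypergraphs violates periodicity modulo
\emph{every} $m\ge2$. For every such $m$, the set of $n$ (in binary) for which its number
of models is not divisible by $m$ is $\ModP$-complete.
\item
Modulo $m$, the counting functions of first order sentences are exactly the
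$\SP$ functions of the binary expansion of $n$.
\item
Every sequence of residues computable in time $O(\log n)$ is attained by $3$-uniform
hypergraphs for almost all $n$, and by quaternary relations for all $n$.
\item
Ternary relations attain such a sequence wherever $n$ is bounded by a fixed tower of
exponentials in its number of nonzero digits, in the prime bases dividing $m$.
This is sharp, because a weak form of the Specker-Blatter Theorem holds in arity three.
In particular, the Thue-Morse sequence needs arity exactly four.
\end{enumerate}
\end{abstract}

\tableofcontents

\part{\Large Counting models modulo $m$}

\section{Introduction}

An integer sequence is \emph{MC-finite} if it is ultimately periodic modulo every $m$.
The Bell numbers have this property, and so does the number of partial orders on
$[n]=\{1,\dots,n\}$. The Specker-Blatter Theorem gives a common reason: both sequences
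count the models of a sentence about a binary relation.

With relations of higher arity, periodicity can fail. The known examples are of one special
kind: modulo a prime $p$ fixed in advance, they yield the indicator sequence of the powers
of $p$, possibly shifted by one. They leave open whether some weaker regularity always holds.
Must the residues be periodic for at least one modulus? Must a finite automaton be able to
compute them from the digits of $n$? Does it help if the relation is fully symmetric?
We answer all three questions negatively. We also identify the sequences of residues that
occur, and show that arities three and four behave differently.

\section{Background in logic and complexity}\label{s:back}

Vocabularies are finite and relational, and structures are finite and nonempty. We write
$\FOL$ for first order logic, $\MSOL$ for monadic second order logic, and $\CMSOL$ for its
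extension by modular counting quantifiers. The \emph{arity} of a sentence is the largest
arity in its vocabulary. For a class $\cC$ closed under isomorphism, $Sp_\cC(n)$ is the
number of its members with universe $[n]$. If $\phi$ defines $\cC$ we also write
$Sp_\phi(n)$. A \emph{$3$-uniform hypergraph} is a structure with one ternary relation that
is fully symmetric and holds only for distinct arguments.

Let $\BIT(i,j)$ say that $2^j$ occurs in the binary expansion of $i$. On initial segments of
$\N$, every fixed polynomial equation or inequality between elements is $\FOL$-definable
from $<$ and $\BIT$ \cite{Imm,Sch}.

A function $f:\N^+\to\N$ is in $\SP$ if $f(n)$ is the number of accepting runs of a
nondeterministic polynomial time Turing machine on the \emph{binary} expansion of $n$.
We say that $f\in\SLIN$ if, for some base $b\ge2$, it counts the accepting runs of a linear
time multitape machine on the base $b$ expansion. Every automatic sequence with values in
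$\N$ is in $\SLIN$. The class $\ModP$ consists of the sets
$\{n: f(n)\not\equiv0 \pmod m\}$ with $f\in\SP$ \cite{BG}; for $m=2$ it is
$\oplus\mathrm P$. For every $f\in\SP$ one can compute from $n$, in polynomial time, a CNF
formula with exactly $f(n)$ satisfying assignments \cite{Val}.

We write $w_p(n)$ for the number of nonzero digits of $n$ in base $p$, and put
$\exp_0(x)=x$ and $\exp_{c+1}(x)=2^{\exp_c(x)}$. The letters $p,q$ denote primes, and
$p^\kappa\,\|\,m$ means that $p^\kappa>1$ is the largest power of $p$ dividing $m$.

\section{The Specker-Blatter Theorem and its known limits}

The following is due to C.~Blatter and E.~Specker \cite{BS} for $\MSOL$, and to E.~Fischer
and J.\,A.~Makowsky \cite{FM03} for $\CMSOL$.

\begin{theorem}[Specker-Blatter Theorem]
If $\phi$ is a $\CMSOL$-sentence of arity at most $2$, then $Sp_\phi$ is MC-finite.
\end{theorem}

Fischer \cite{Fis} gave, for each modulus, a counterexample with one quaternary relation,
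and Specker \cite{Spe} simplified it. The strongest counterexample known to us is the
following.

\begin{theorem}[Fischer and Makowsky \cite{FM}]\label{th:FM}
For every prime $p$ there is an $\FOL$-sentence $\phi_p$ with one ternary relation such that
$Sp_{\phi_p}(n)\equiv1\pmod p$ if $n+1$ is a power of $p$, and $Sp_{\phi_p}(n)=0$ otherwise.
\end{theorem}

The relation used there is not fully symmetric. The sentence also depends on $p$ in an
essential way: the nonzero values of $Sp_{\phi_p}(n)$ are $(n+1)!/(p!)^{n/(p-1)}$, so the
sequence is ultimately zero modulo every larger prime. The same paper shows that hard-wired
constants can be eliminated without raising the arity, so we do not consider constants.

Subsequent work treats applications and effectivity of MC-finiteness \cite{FFMR,FFM}.
For \emph{exact} counting with $n$ in \emph{unary}, there are sentences with
$\#\mathrm P_1$-complete counting functions; see Beame et al.\ \cite{BVGS} and
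Ku\v{z}elka \cite{Kuz}. Such hardness does not carry over to a fixed modulus. For instance,
a sentence that linearly orders its universe in order to simulate a machine has a number of
models divisible by $n!$.

\section{Main new results}

Our first result strengthens Theorem \ref{th:FM} in three ways. The relation is fully
symmetric, one sentence serves all moduli, and the residues are as hard to compute as those
of any first order sentence.

\begin{theorem}[One counterexample for all moduli]\label{th:one}
There is an $\FOL$-definable class $\cH$ of $3$-uniform hypergraphs such that for every
$m\ge2$:
\begin{enumerate}[(i)]
\item $Sp_\cH$ is not ultimately periodic modulo $m$;
\item $\{n: Sp_\cH(n)\not\equiv0\pmod m\}$ is $\ModP$-complete under polynomial time
many-one reductions.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization of the residues]\label{th:char}
For $m\ge2$ and $g:\N^+\to\Z_m$, the following are equivalent.
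\begin{enumerate}[(i)]
\item There is an $\FOL$-sentence $\phi$ with $Sp_\phi(n)\equiv g(n)\pmod m$ for all $n$.
\item There is $f\in\SP$ with $f(n)\equiv g(n)\pmod m$ for all $n$.
\end{enumerate}
\end{theorem}

This is a modular counterpart of the theorem of Jones and Selman \cite{JS}. By their theorem,
the sets $\{n:Sp_\phi(n)\ne0\}$ are those accepted in nondeterministic time $2^{O(\log n)}$.
By ours, the sets $\{n: Sp_\phi(n)\text{ is odd}\}$ are those in $\oplus\mathrm P$.
The next theorem describes what small arities can do.

\begin{theorem}[Prescribing the residues]\label{th:pre}
Let $m\ge2$ and $f\in\SLIN$. An $\FOL$-sentence $\phi$ with
$Sp_\phi(n)\equiv f(n)\pmod m$ can be found in each of the following senses.
\begin{enumerate}[(i)]
\item
The models of $\phi$ are $3$-uniform hypergraphs, and the congruence holds for all large $n$
with $3w_p(n)>\log_pn$ for every $p\mid m$. These $n$ have density one.
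\item
For any given $c$, the arity is at most $3$, and the congruence holds for all $n$ with
$n\le\exp_c(w_p(n))$ for every $p\mid m$.
\item
The arity is at most $4$, and the congruence holds for all $n$.
\end{enumerate}
\end{theorem}

A sequence $g$ is ultimately periodic exactly when its Hankel matrix $(g(x+y))_{x,y}$ has
finitely many distinct rows. The following is therefore a weak form of the Specker-Blatter
Theorem.

\begin{theorem}[What survives in arity three]\label{th:hankel}
Let $\phi$ be a $\CMSOL$-sentence of arity at most $3$ and let $p^\kappa$ be a prime power.
There is $c$ such that for every $s\ge1$ the matrix
\[
\bigl(Sp_\phi(x+y)\bmod p^\kappa\bigr)_{x,y},\qquad x,y\ge1,\quad w_p(x),w_p(y)\le s,
\]
has at most $\exp_c(s)$ distinct rows.
\end{theorem}

Let $g_p(n)\in\{0,1\}$ be the parity of $w_p(n)$. Then $g_p\in\SLIN$, and $g_2$ is the
Thue-Morse sequence.

\begin{corollary}[Sharpness]\label{co:sharp}
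Let $\phi$ be a $\CMSOL$-sentence of arity at most $3$ and let $p$ be a prime.
\begin{enumerate}[(i)]
\item There is $c$ such that $Sp_\phi(n)\not\equiv g_p(n)\pmod p$ for infinitely many $n$
with $n\le\exp_c(w_p(n))$.
\item $Sp_\phi \bmod p$ is not the indicator sequence of the powers of $p$.
\end{enumerate}
\end{corollary}

By (i), the arity in Theorem \ref{th:pre}(iii) cannot be lowered, and $\exp_c$ in Theorem
\ref{th:pre}(ii) cannot be replaced by a function that eventually exceeds every fixed tower.
By (ii), the shift from $n$ to $n+1$ in Theorem \ref{th:FM} cannot be dropped.

Part \ref{p:con} contains the constructions. Their starting point is the iterated matchings of
\cite{Fis,Spe}, which are complete trees. We use one tree for each unit of each digit of $n$,
let the model choose the base, and compute on the \emph{levels} of the resulting forest.
The idea of recording the level of a pair by the set of points that complete it to a triple
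comes from \cite{FM}. The coding of runs by relations is the classical one
\cite{Fag,JS,SST}.

Part \ref{p:lim} contains the upper bounds. As in \cite{BS}, we discard large orbits of a
permutation group and use the finiteness of the number of logical types. Our groups are
products of Sylow subgroups of symmetric groups. Gr\"adel and Pakusa \cite{GP} used such
Sylow subgroups and their orbits on tuples to compress definable linear systems.

\part{\Large Sentences with prescribed residues}\label{p:con}

\section{Computing on the digits of $n$}

\subsection{Digit structures and forests}

Let $q$ be a prime and $n\ge q^q$. Write $n=\sum_{i=0}^ha_iq^i$ in base $q$, with
$a_h\neq0$; thus $h\ge q$. Let $\rho_i$ be the number of $j<i$ with $a_j\ne0$, and let
$w=w_q(n)=\rho_h+1$.

\begin{definition}[Digit structure]
The structure $W_q(n)$ has universe $\{0,\dots,h\}$. Its relations are $<$, $\BIT$, the set
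$\{q\}$, and the graphs of $i\mapsto a_i$ and $i\mapsto\rho_i$.
If $\psi$ is an $\FOL$-sentence in this vocabulary together with further symbols $\sigma$,
then $\#\psi(q,n)$ is the number of expansions of $W_q(n)$ that satisfy $\psi$.
\end{definition}

A single $\FOL$-sentence defines the class of all digit structures, with $q$ varying.
It fixes $\BIT$ by saying that $0$ has no bits and that the bits of $i+1$ arise from those of
$i$ by a binary increment. It then says that $q$ is prime, that $a_i<q$ and $a_h\ne0$, and
that $\rho$ obeys its recursion.

\begin{definition}[Forest]
A \emph{forest} over $W_q(n)$ is a set $V$ with functions $\hgt(x)$, $\ix(x)$, $d(x,y)$ and
$e(x,y)$, taking values in $\{0,\dots,h\}$, such that the following hold.
\begin{itemize}
\item[(F1)]
A pair $(i,j)$ is a value of $(\hgt,\ix)$ if and only if $j<a_i$. The fibres of
$(\hgt,\ix)$ are the \emph{blocks}, and $\hgt$ is the \emph{height}. We write $x\sim y$ for
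points of one block. The functions $d,e$ are defined on these pairs only, and $e(x,x)=0$.
\item[(F2)]
On a block of height $i$, the function $d$ is an ultrametric with values at most $i$.
\item[(F3)]
For $1\le i\le\hgt(x)$, the ball $\{y: d(x,y)\le i\}$ consists of $q$ balls of radius $i-1$,
its \emph{children}. They can be arranged in a cycle (a single edge if $q=2$) so that, for
$y,z$ in different children, $e(y,z)$ is the distance between these children in the cycle.
\end{itemize}
\end{definition}

The cycles make (F3) expressible in $\FOL$, over the two sorts of points and numbers, even
though $q$ is not fixed. Say that $e$ induces a symmetric function on pairs of distinct
children. Put $e(C,C)=0$, and call $C,C'$ adjacent if $e(C,C')=1$. For $C\neq C'$ require
\[
e(C,C')=1+\min\{e(C'',C'): C''\text{ is adjacent to }C\}.
\]
This forces the adjacency graph to be connected and $e$ to be its metric. If $q=2$, require
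exactly two children. If $q$ is odd, require that every child has exactly two neighbours,
exactly two children at distance $(q-1)/2$, and none farther away. The graph is then a cycle
of length $q$.

Put $\gamma_2=2$ and $\gamma_q=2q$ for odd $q$. Let
$\nu_q(n)=\sum_{i\ge1}\lfloor n/q^i\rfloor$, which is the exponent of $q$ in $n!$, and let
\[
u_q(n)=n!\big/\gamma_q^{\,\nu_q(n)}.
\]

\begin{lemma}[Counting forests]\label{lm:forest}
Every forest over $W_q(n)$ has $n$ points, and there are $u_q(n)$ of them on $[n]$.
The number $u_q(n)$ is prime to $q$. For fixed $p^\kappa$ and all large $n$, it is divisible
by $p^\kappa$ for every prime $q\ne p$ with $q^q\le n$.
\end{lemma}

\begin{proof}
By induction on $i$, a ball of radius $i$ has $q^i$ points and is unique up to isomorphism.
So the forest has $n$ points and is unique up to isomorphism. Automorphisms preserve each
block, and amount to an independent choice of a symmetry of the cycle in every ball of
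positive radius. There are $\lfloor n/q^i\rfloor$ balls of radius $i$, hence
$\gamma_q^{\nu_q(n)}$ automorphisms. This gives the count, which is prime to $q$.

Let $p\ne q$. If $p$ is odd, its exponent in $u_q(n)$ is $\nu_p(n)$. If $p=2$, it is
$\nu_2(n)-\nu_q(n)\ge n/2-\log_2n-1$. Both tend to infinity uniformly in $q$.
\end{proof}

\begin{proposition}[The counting formula]\label{pr:count}
For every $\psi$ there is an $\FOL$-definable class $\cK_\psi$ with
\[
Sp_{\cK_\psi}(n)=\sum_{q:\ q^q\le n}u_q(n)\,\#\psi(q,n).
\]
Its arity is $4$ if $\sigma$ has arity at most $2$. For every $p^\kappa$ and all large $n$,
\begin{equation}\label{eq:main}
Sp_{\cK_\psi}(n)\equiv u_p(n)\,\#\psi(p,n)\pmod{p^\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Take an expansion of a digit structure that satisfies $\psi$, and a forest $V$ over it.
Give $V$ the relation $\sim$ and the relations
\[
D:\ d(x,y)\le d(u,v),\qquad E:\ e(x,y)=d(u,v),\qquad X:\ \ix(x)=d(u,v).
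\]
For each $r$-ary relation $S$ of the expansion, add
\[
S^*(x,y_1,\dots,y_r):\quad S(d(x,y_1),\dots,d(x,y_r)).
\]
A relation is false when one of its terms is undefined. Let $\cK_\psi$ be the class of the
resulting structures on $V$.

For $x$ in a block of height $h$, the function $d(x,\cdot)$ takes every value in
$\{0,\dots,h\}$. Hence the two-sorted structure is interpreted in the one-sorted one.
Numbers are pairs $x\sim y$ modulo the equivalence of the preorder $D$, the relation $S$ is
read from $S^*$, and $\hgt(x)=\max_yd(x,y)$. To define $\cK_\psi$, say that this
interpretation yields a forest over an expanded digit structure satisfying $\psi$, and that
the given relations are the ones derived from it.

The number sort is linearly ordered and therefore rigid. So members of $\cK_\psi$ on $[n]$
correspond bijectively to triples consisting of a prime $q$, an expansion of $W_q(n)$
satisfying $\psi$, and a forest on $[n]$. Now apply Lemma \ref{lm:forest}.
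\end{proof}

\subsection{Simulating a machine}

\begin{lemma}[Simulation]\label{lm:sim}
Let $m\ge2$ and $f\in\SP$. There is $\psi$ such that $\#\psi(q,n)=0$ for $q\nmid m$, and
\[
u_p(n)\,\#\psi(p,n)\equiv f(n)\pmod{p^\kappa}
\]
whenever $p^\kappa\,\|\,m$ and $n\ge p^p$. If $f\in\SLIN$, then $\sigma$ can be taken of
arity at most $2$.
\end{lemma}

\begin{proof}
It suffices to treat one $p^\kappa$. Indeed, $\psi$ can branch on the value of $q$ and
require all relations unused in that branch to be empty.

Let the machine for $f$ read base $b$ and run in time $O((\log n)^k)$, where $k=1$ if
$f\in\SLIN$. A table over a fixed alphabet with $C(h+1)^k$ rows and columns, for a constant
$C$, is stored in a fixed number of $2k$-ary relations on $\{0,\dots,h\}$. The orders of the
rows and columns are definable. We use two tables, with unused cells required to be blank.

The first table changes the base. Row $t$ holds the base $p$ digits $c_{t,i}$ of
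$\lfloor n/b^t\rfloor$ and the remainders $r_{t,i}<b$ of its long division by $b$. These are
determined by the local conditions
\[
c_{0,i}=a_i,\qquad r_{t,h+1}=0,\qquad p\,r_{t,i+1}+c_{t,i}=b\,c_{t+1,i}+r_{t,i}.
\]
The entries $r_{t,0}$ are the base $b$ digits of $n$. The second table lists the
configurations of an accepting run on this input and the transitions taken, repeating the
last configuration after the machine halts. Its correctness is first order, and each
accepting run gives exactly one table. So far there are exactly $f(n)$ expansions.

It remains to cancel $u_p(n)$. Let $\Pi(x)$ be the product of the integers in $[x]$ that are
prime to $p$. Then
\[
n!/p^{\nu_p(n)}=\prod_{i\ge0}\Pi(\lfloor n/p^i\rfloor).
\]
The product of all units of $\Z_{p^\kappa}$ has square $1$, so $\Pi$ has period $2p^\kappa$
modulo $p^\kappa$. For odd $p$, the residue of $2^{\nu_p(n)}$ depends only on $\nu_p(n)$
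modulo $(p-1)p^\kappa$. Thus a deterministic finite automaton reading $a_h,\dots,a_0$
computes $u_p(n)\bmod p^\kappa$. It keeps $\lfloor n/p^i\rfloor$ modulo $2(p-1)p^\kappa$,
together with the residues of the partial product above and of the partial sum for
$\nu_p(n)$.

Store its unique run in unary relations. The last state determines the inverse
$z\in[p^\kappa]$ of $u_p(n)$ modulo $p^\kappa$. Add unary relations
$Z_1,\dots,Z_{p^\kappa}$, and require that one $Z_j$ with $j\le z$ is full and all the others
are empty. Then $\#\psi(p,n)=zf(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pre}(iii) and of (ii)$\Rightarrow$(i) in Theorem \ref{th:char}:]
By Lemma \ref{lm:sim} and \eqref{eq:main}, there is $n_0$ such that
$Sp_{\cK_\psi}(n)\equiv f(n)\pmod m$ for $n\ge n_0$. To correct the remaining values, add
unary relations $Y_1,\dots,Y_m$, which must be empty if $n\ge n_0$. For each $n<n_0$,
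require instead that one $Y_j$ with $j\le (f(n)\bmod m)$ is full and that every other
relation is empty.
\end{proof}

\section{Reducing the arity to three}

A \emph{translation} defines the relations of a new structure on the same universe by
$\FOL$-formulas, possibly with parameters.

\begin{lemma}[Recoding]\label{lm:recode}
Let $\cK$ be $\FOL$-definable, and let $I$ be a translation without parameters that is
injective on $\cK$. Let $J$ be a translation such that every $\cA\in\cK$ has parameters
$\bar c$ with $J(I(\cA),\bar c)=\cA$. Then $I(\cK)$ is $\FOL$-definable and
$Sp_{I(\cK)}=Sp_\cK$.
\end{lemma}

\begin{proof}
A structure $\cB$ is in $I(\cK)$ if and only if there is $\bar c$ with
$J(\cB,\bar c)\in\cK$ and $I(J(\cB,\bar c))=\cB$. This is a first order condition.
The counts agree by injectivity.
\end{proof}

In a forest, let $N_0,\dots,N_{w-1}$ be the blocks with $\ix=0$, in order of increasing
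height. The relation $z\in N_t$ between a point and a number is definable, since it says
that $\ix(z)=0$ and $\rho_{\hgt(z)}=t$. Both of our recodings use these blocks to name
numbers.

\subsection{Several ternary relations}

\begin{proof}[Proof of Theorem \ref{th:pre}(ii):]
We have $i<\exp_{j+1}(w)$ if and only if every $u$ with $\BIT(i,u)$ satisfies
$u<\exp_j(w)$. So the condition $h<\exp_c(w)$ is first order. Conjoin it to the sentence of
Lemma \ref{lm:sim} and call the result $\psi$. Since $h<n$, the class $\cK_\psi$ has the
required residues at all large $n$ of the stated kind.

Only $D$ and $E$ are quaternary. As $q\le m$, we can replace $E$ by the binary relations
$e(x,y)=j$ for $0\le j\le m$. We replace $D$ by the relation $L(x,y,z)$ which says that
$x\sim y$, $d(x,y)<w$ and $z\in N_{d(x,y)}$. Define
\begin{align*}
\phi_0(x,y,u,v)={}&\exists z\,\bigl(L(x,y,z)\wedge L(u,v,z)\bigr),\\
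\phi_{j+1}(x,y,u,v)={}&\forall y'\bigl(\BIT^*(x,y,y')\to
   \exists v'(\BIT^*(u,v,v')\wedge\phi_j(x,y',u,v'))\bigr)\\
 {}\wedge{}&\forall v'\bigl(\BIT^*(u,v,v')\to
   \exists y'(\BIT^*(x,y,y')\wedge\phi_j(x,y',u,v'))\bigr).
\end{align*}
Every bit position of $d(x,y)$ is smaller than $d(x,y)$, and so has the form $d(x,y')$.
By induction, for $x\sim y$ and $u\sim v$, the formula $\phi_j$ holds exactly when
$d(x,y)=d(u,v)<\exp_j(w)$. Thus $\phi_c$ expresses $d(x,y)=d(u,v)$. Together with $<^*$ it
defines $D$, and then $E$ is definable as well. Apply Lemma \ref{lm:recode}, and correct
finitely many values as before.
\end{proof}

\subsection{One symmetric ternary relation}

\begin{proposition}[Hypergraph coding]\label{pr:hyper}
Let $\sigma$ have arity at most $2$. There is a constant $w_0$ with the following property.
Suppose that $\psi$ implies the first order condition
\begin{equation}\label{eq:room}
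w\ge w_0,\qquad h<w^3,\qquad\text{the relations of $\sigma$ involve only numbers below $3w$}.
\end{equation}
Then some $\FOL$-definable class of $3$-uniform hypergraphs has the same counting function
as $\cK_\psi$.
\end{proposition}

\begin{proof}
Regard the unary relations of $\sigma$ as subsets of the diagonal. Below we fix a constant
$k\ge7$ that depends only on $\sigma$. Put $w'=w-k-1$, and choose $w_0$ so that $w\ge w_0$
implies
\[
4w'\ge3w,\qquad w'\ge4\lceil3\log_2w\rceil\ge3,\qquad 2^{w-2}>2k+4.
\]
Let $M=N_{w-1}$, a block of height $h$. The $k$ blocks $N_{w'},\dots,N_{w-2}$ are the
\emph{markers}. All remaining blocks are \emph{ordinary}, and among them
$N_0,\dots,N_{w'-1}$ are the \emph{names}. For $i\le h$ let
$\bin(i)=\{N_u:\BIT(i,u)\}$. If $\BIT(i,u)$ holds, then $4u+3<w'$ by \eqref{eq:room}.

\medskip\noindent\emph{Step 1: data on the ordinary blocks.}
We record
\begin{itemize}
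\item the set of names, their order, and the relation $\{(N_t,N_u):\BIT(t,u)\}$ on them;
\item the sets $\bin(q)$ and $\bin(h)$;
\item the graph joining each ordinary block $B$ that is not a name to the members of
$\bin(\ix(B))$;
\item for $S\in\sigma$ and $0\le\alpha,\beta<4$, the relation
$\{(N_t,N_u): S(4t+\alpha,4u+\beta)\}$ on the names.
\end{itemize}
The last item determines $S$, because $4w'\ge3w$.

These data are interdefinable with a fixed number of simple graphs on the ordinary blocks.
A set is coded by the clique on it and the clique on its complement, at least one of which
has an edge. The order is coded by the set of $N_t$ with $t$ even, and the graph joining
$N_t$ to $N_u$ when $t<u$, $t$ is even and $u$ is odd. This compares names of opposite
parity, and names of equal parity are compared through a name between them. Given the
order, a binary relation is coded by two graphs and a set. Let $G_1,\dots,G_k$ be all these
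graphs, with empty ones added if needed so that $k\ge7$.

Fix a tree $T$ on the $k$ markers, consisting of paths of lengths $1$, $2$ and $k-4$ with a
common end. It has no nontrivial automorphism, and each of its vertices has a non-neighbour.

\medskip\noindent\emph{Step 2: labels of pairs.}
A pair $x,y\in M$ is \emph{special} if $d(x,y)=h$ and $e(x,y)=1$. Each point of $M$ lies in
at least $q^{h-1}\ge2^{w-2}>2k+4$ special pairs. A special pair gets the label
$\Lambda(x,y)=\emptyset$. Every other pair of distinct points $x\sim y$ gets
\[
\Lambda(x,y)=\{N_{4u},N_{4u+1}:\BIT(d(x,y),u)\}\cup\{N_{4u+2},N_{4u+3}:\BIT(e(x,y),u)\}.
\]
Each bit is written twice. So after deletion of any one block, this label is still nonempty
and still determines $d(x,y)$ and $e(x,y)$.

\medskip\noindent\emph{Step 3: the hypergraph.}
Three distinct points form an edge in exactly the following cases.
\begin{itemize}
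\item[(H1)] All three lie in $M$.
\item[(H2)] Two of them, $x$ and $y$, lie in one block, and the third lies in a different
block that is either $M$ or a member of $\Lambda(x,y)$.
\item[(H3)] They lie in three different blocks other than $M$, and either two of these are
markers adjacent in $T$, or one is the $i$-th marker and the other two are ordinary blocks
adjacent in $G_i$.
\end{itemize}
This is a translation $I$ without parameters, since the numbers with their arithmetic are
interpreted in every member of $\cK_\psi$.

\medskip\noindent\emph{Step 4: the hypergraph determines $M$.}
A clique is a set all of whose triples are edges. A clique has at most two points in each
block other than $M$, and it meets at most two ordinary blocks. So it has at most
$2k+4<|M|$ points outside $M$. If it contains $x\in M$ and $z\notin M$, then by (H2) it
omits every $y$ that forms a special pair with $x$, and there are more than $2k+4$ of these.
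Hence $M$ is the unique largest clique. It is also definable with parameters: for a special
pair $c,c'$, it consists of $c$, $c'$ and the points that complete them to an edge.

\medskip\noindent\emph{Step 5: everything is definable from the edges and $M$.}
Distinct points outside $M$ share a block if and only if they form an edge with a point of
$M$. This defines $\sim$.

Call two blocks other than $M$ \emph{tied} if they form edges together with every third
block other than $M$. Markers adjacent in $T$ are tied, and no other pair is. For two
ordinary blocks, or two non-adjacent markers, a further ordinary block witnesses this.
For a marker and an ordinary block, a non-neighbour of the marker in $T$ does. So $T$ is
definable. As it is a fixed graph without symmetries, each marker is definable. By (H3), so
are the graphs $G_i$ and the data of Step~1.

For distinct $x,y$ in a block $B$, (H2) gives $\Lambda(x,y)\setminus\{B\}$. This identifies
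the special pairs. Using the arithmetic on the names, and the stored set $\bin(h)$ for
special pairs, we define $\bin(d(x,y))$ and $\bin(e(x,y))$. We also have $\bin(q)$ and
$\bin(\ix(x))$. From the block $N_t$ we get $\bin(t)$, directly if $N_t$ is a name, and by
at most $k+1$ increments from the last name otherwise.

Comparison, increment, and division by $4$ with remainder are first order on binary
expansions. This gives $D,E,X$, the heights, and the relations $<$, $\{q\}$ and
$S\in\sigma$ on the numbers. Next, $\BIT(i,j)$ holds if and only if some $N_u\in\bin(i)$
has $\bin(u)=\bin(j)$. The digit $a_i$ is one more than the largest value of $\ix$ at height
$i$, or $0$ if that height does not occur. Finally, $\rho_i$ is the least $t$ such that $N_t$
has height at least $i$. Thus all relations of the original structure are defined.

Steps 4 and 5 show that $I$ is injective and has an inverse with two parameters, so Lemma
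\ref{lm:recode} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pre}(i):]
Conjoin \eqref{eq:room} to the sentence of Lemma \ref{lm:sim}. If $n$ is large and
$3w_p(n)>\log_pn$, then $h<3w$ in $W_p(n)$, and every expansion satisfies \eqref{eq:room}.
The congruence follows from \eqref{eq:main} and Proposition \ref{pr:hyper}.
A random digit is nonzero with probability at least $1/2$. By the law of large numbers, the
proportion of $n<p^j$ with $3w_p(n)\le j$ tends to zero, so the excluded $n$ have density
zero.
\end{proof}

\section{A class of hypergraphs that is periodic modulo no $m$}

\begin{proof}[Proof of Theorem \ref{th:one}:]
In a digit structure, let $\ell$ be the least index with $a_\ell\ne0$. If
$\ell+4\ell^2\le h$, read the next $4\ell^2$ digits as a CNF formula with $\ell$ variables
and $2\ell$ clauses. For $0\le i,j<2\ell$, clause $i$ contains literal $j$ when
$a_{\ell+1+2\ell i+j}\ne0$. Here literals $2t$ and $2t+1$ are variable $t$ and its negation.

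Let $\sigma$ consist of one unary symbol $U$. Let $\psi$ say that \eqref{eq:room} holds, that
$\ell+4\ell^2\le h$, and that $U\subseteq\{0,\dots,\ell-1\}$ is a satisfying assignment.
Let $\cH$ be the class given by Proposition \ref{pr:hyper}. No modulus enters its definition.

Now fix $m\ge2$. Let $F$ be a CNF formula with $\#F$ satisfying assignments; we may assume
that its clauses are nonempty. Take $\ell$ larger than its numbers of variables and of
clauses. Adding new variables with unit clauses, and then repeating clauses, we reach $\ell$
variables and $2\ell$ clauses without changing $\#F$. Put $\ell'=\ell+4\ell^2+1$.
For every $p\mid m$ prescribe the lowest $\ell'$ base $p$ digits to be $\ell$ zeros, a one,
and the incidence matrix of $F$. By the Chinese Remainder Theorem we find, in time polynomial
in $\ell$, a number $n$ with all these digits and $m^{\ell'}\le n<2m^{\ell'}$.

For $p\mid m$, the structure $W_p(n)$ has $\ell'\le h\le1+\ell'\log_2m$ and $w\ge2\ell$.
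So once $\ell$ exceeds a constant depending on $m$, condition \eqref{eq:room} holds for all
$U\subseteq\{0,\dots,\ell-1\}$, and \eqref{eq:main} gives
\[
Sp_\cH(n)\equiv u_p(n)\,\#F\pmod{p^\kappa}\qquad\text{for all }p^\kappa\,\|\,m.
\]
Since $u_p(n)$ is prime to $p$,
\begin{equation}\label{eq:gcd}
\gcd(Sp_\cH(n),m)=\gcd(\#F,m).
\end{equation}
This proves the hardness in (ii). Membership in $\ModP$ follows from Theorem \ref{th:char},
whose proof is completed in Section \ref{s:alg}.

For (i), suppose that $Sp_\cH$ ultimately has period $t$ modulo $m$. Carry out the
construction with $mt$ in place of $m$, once with $\#F=0$ and once with $\#F=1$.
Both resulting numbers are divisible by $p^\ell$ for every $p\mid t$. For large $\ell$ they
are therefore multiples of $t$ in the periodic range. By \eqref{eq:gcd}, $Sp_\cH$ is
divisible by $m$ at the first and prime to $m$ at the second, a contradiction.
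\end{proof}

\part{\Large Limits on the residues}\label{p:lim}

\section{Only highly symmetric models matter}

Fix a prime $p$. In this part a \emph{block} of height $h$ is a copy of $\Z_p^h$. Its group
consists of the permutations
\[
(x_1,\dots,x_h)\longmapsto\bigl(x_i+f_i(x_{i+1},\dots,x_h)\bigr)_{i=1}^h
\]
with arbitrary functions $f_i$. This is an iterated wreath product of cyclic groups, and its
order is a power of $p$. The group $\Gamma$ of a disjoint union $V$ of blocks is the direct
product of the groups of the blocks.

The \emph{$\lambda$-refinement} of $V$ cuts each block of height $h\ge\lambda$ into
$p^\lambda$ blocks of height $h-\lambda$, according to the last $\lambda$ coordinates, and
cuts lower blocks into singletons. Its group $\Gamma_\lambda$ is the kernel of the action of
$\Gamma$ on the new blocks. In particular, it is normal in $\Gamma$.

Modulo $p$, the size of a $\Gamma$-set equals its number of fixed points. The next lemma
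extends this to prime powers for structures of bounded arity. The point is that $\lambda$
does not depend on $V$.

\begin{lemma}[Fixed points modulo prime powers]\label{lm:fix}
For every $p^\kappa$ and $r$ there is $\lambda$ with the following property. Let $\cC$ be an
isomorphism-closed class of arity at most $r$, and let $V$ be a disjoint union of blocks.
Then $Sp_\cC(|V|)$ is congruent modulo $p^\kappa$ to the number of
$\Gamma_\lambda$-invariant members of $\cC$ with universe $V$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $p^\lambda>(r+1)\,(p^\kappa)!$. By normality, the
$\Gamma_\lambda$-invariant structures form a union of $\Gamma$-orbits. All orbit sizes are
powers of $p$. So it suffices to show that a structure $\cA$ whose orbit has size less than
$p^\kappa$ is $\Gamma_\lambda$-invariant. Let $K$ be the kernel of the action of $\Gamma$ on
that orbit. It is normal, has index at most $(p^\kappa)!$, and consists of automorphisms of
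$\cA$.

Take a block of height $h\ge\lambda$, cut into blocks $B_v$ with $v\in\Z_p^\lambda$, and
take $g$ in the group of $\Z_p^{h-\lambda}$. Let $g_v$ act as $g$ on $B_v$ and as the
identity elsewhere. Elements of this form generate $\Gamma_\lambda$.

Write $v\approx v'$ if $g_vK=g_{v'}K$. Translation of the last $\lambda$ coordinates by $u$
belongs to $\Gamma$ and conjugates $g_v$ to $g_{v+u}$. Since $K$ is normal, $\approx$ is
invariant under translations. Its classes thus have equal size, which is at least
$p^\lambda/(p^\kappa)!>r+1$.

Given $v$ and a tuple $\bar x$ of length at most $r$, we can therefore choose $v'\approx v$
such that $v'\ne v$ and $B_{v'}$ contains no entry of $\bar x$. Then $g_vg_{v'}^{-1}$ lies in
$K$ and maps $\bar x$ to $g_v\bar x$. So these two tuples belong to the same relations of
$\cA$. As $\bar x$ was arbitrary, $g_v$ is an automorphism of $\cA$.
\end{proof}

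For $n=\sum a_ip^i$ in base $p$, let $V(n)$ consist of $a_i$ blocks of height $i$ for each
$i$. Its $\lambda$-refinement has at most $p^{\lambda+1}w_p(n)$ blocks.

\section{Completing the characterization}\label{s:alg}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{th:char}:]
The class $\SP$ is closed under linear combinations with coefficients in $\N$. By the
Chinese Remainder Theorem we may thus assume $m=p^\kappa$. By Lemma \ref{lm:fix} it suffices
to show that the number of $\Gamma_\lambda$-invariant models of $\phi$ on $V(n)$ is in $\SP$.
Below, blocks are those of the refinement. There are $O(\log n)$ of them, and a point is
written with $O(\log n)$ bits.

For distinct $x,y$ in one block, let $d(x,y)$ be the largest $i$ with $x_i\ne y_i$, and let
$\delta(x,y)=y_i-x_i$ for this $i$. Put $d(x,x)=\delta(x,x)=0$. The \emph{pattern} of a tuple
lists the blocks of its entries and the values of $d$ and $\delta$ between entries of the
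same block. Patterns are preserved by $\Gamma_\lambda$.

For a tuple $\bar x$, let $R(\bar x)$ consist of its entries, the zero point of every block,
and all points obtained from an entry by changing one coordinate and setting the lower
coordinates to zero. We claim:
\begin{enumerate}[(a)]
\item if $\bar xy$ and $\bar xy'$ have the same pattern, then some element of
$\Gamma_\lambda$ fixes $\bar x$ and maps $y$ to $y'$;
\item for every $y$, some element of $\Gamma_\lambda$ fixes $\bar x$ and maps $y$ into
$R(\bar x)$.
\end{enumerate}
If the block of $y$ contains no entry of $\bar x$, translations of this block prove both
claims. Otherwise choose an entry $x$ that minimizes $i=d(x,y)$. The case $i=0$ is trivial.
For $i>0$, let $Q$ be the set of points of the block that agree with $y$ in all coordinates
from $i$ on. By minimality, $Q$ contains no entry of $\bar x$. It contains a point of
$R(\bar x)$, and in case (a) it contains $y'$. Translations of the lower coordinates on $Q$,
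extended by the identity, belong to $\Gamma_\lambda$ and are transitive on $Q$. This proves
the claims.

By (a) and induction on the length, two tuples lie in the same orbit exactly when their
patterns agree. By (b), iterating $R$ lists all patterns of a fixed length in time polynomial
in $\log n$. Our machine guesses one bit for each relation symbol and each pattern of the
appropriate length. The guesses correspond bijectively to the invariant structures.

The machine then evaluates $\phi$ deterministically. When the variables assigned so far have
values $\bar x$, it lets the next quantifier range over $R(\bar x)$ only. This is correct by
(b), because $\Gamma_\lambda$ acts by automorphisms. It takes polynomial time because $\phi$
is fixed.
\end{proof}

\section{A weak Specker-Blatter Theorem for ternary relations}

We use the Feferman-Vaught Theorem for $\CMSOL$ \cite{Cou,Mak} in the following form.
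Fix $k$ and $\mu$. The \emph{type} of a structure is the set of $\CMSOL$-sentences true in it
that have quantifier rank at most $k$ and count only modulo divisors of $\mu$. Then the type
of a disjoint union, with a predicate for the first summand, is determined by the types of
the two summands.

For a vocabulary of $O(s)$ symbols of arity at most $3$, there are at most $\exp_c(s)$ types,
with $c$ independent of $s$. Indeed, there are $2^{O(s)}$ atomic types in at most $k$
variables. If there are $t$ types at one rank, there are at most $(4\mu)^t$ at the next:
for each of the $t$ types one records whether adding a set realizes it, whether adding a
point does, and the number of such points modulo $\mu$.

\bigskip
\begin{proof}[Proof of Theorem \ref{th:hankel}:]
Choose $k\ge2$ and $\mu$ so that types decide $\phi$, and take $\lambda$ from Lemma
\ref{lm:fix} with $r=3$. Put $s'=p^{\lambda+1}s$. Let $X$ and $Y$ be disjoint copies of the
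$\lambda$-refinements of $V(x)$ and $V(y)$, with groups $\Gamma_X$ and $\Gamma_Y$. Each has
at most $s'$ blocks, which we number. Lemma \ref{lm:fix} applies to any disjoint union of
blocks. Hence, modulo $p^\kappa$, the value $Sp_\phi(x+y)$ is the number of models on
$X\cup Y$ that are invariant under $\Gamma_X\times\Gamma_Y$.

Let $\cA$ be any invariant structure on $X\cup Y$. A tuple of length at most three that meets
both sides has a position that is alone on its side. The group of that side moves the entry
there to any point of its block, and fixes the other entries. So membership of the tuple in
a relation depends on this entry only through its block.

Accordingly, expand the restrictions of $\cA$ to $X$ and $Y$ to structures $\cA_X$ and
$\cA_Y$, as follows. Unary relations $P_1,\dots,P_{s'}$ name the blocks, unused ones being
empty. For each relation $R$ of arity $2$ or $3$, each position $j$ and each $t\le s'$, add
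a relation $R_{j,t}$ of arity one less. In $\cA_X$, it holds of a tuple if inserting a point
of the $t$-th block of $Y$ at position $j$ gives a tuple of $R$. In $\cA_Y$ it is defined
symmetrically for ternary $R$, and is empty for binary $R$.

Every tuple meeting both sides is recorded on exactly one side. Thus
$\cA\mapsto(\cA_X,\cA_Y)$ is a bijection onto the pairs of structures such that
\begin{enumerate}[(a)]
\item each is invariant under the group of its side, and its $P_t$ name its blocks;
\item $R_{j,t}$ is empty on one side whenever $P_t$ is empty on the other, and is empty on
$Y$ for binary $R$.
\end{enumerate}
Condition (b) depends only on the two types. Also, $\cA$ is defined in the disjoint union of
$\cA_X$ and $\cA_Y$ by quantifier-free formulas independent of $x$ and $y$. So the two types
determine whether $\cA\models\phi$.

Let $\alpha_\theta(x)$ be the number of structures on $X$ of type $\theta$ that satisfy (a).
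We have found a set $\Theta$ of pairs of types, independent of $x$ and $y$, with
\[
Sp_\phi(x+y)\equiv\sum_{(\theta,\theta')\in\Theta}\alpha_\theta(x)\,\alpha_{\theta'}(y)
\pmod{p^\kappa}.
\]
Row $x$ is therefore determined by the vector $(\alpha_\theta(x)\bmod p^\kappa)_\theta$.
The expanded vocabulary has $O(s)$ symbols, so the number of such vectors is at most
$\exp_c(s)$ for a suitable $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sharp}:]
(i) Take $c_0$ from Theorem \ref{th:hankel} for the modulus $p$. For $s\ge1$ put
$K=\exp_{c_0}(s+1)$ and
\[
x_i=1+p+\dots+p^{s-1}+p^i,\qquad y_j=(p-1)p^j\qquad(s\le i,j\le s+K).
\]
These numbers have at most $s+1$ nonzero digits. The sum $x_i+y_j$ has $s+1$ nonzero digits
if $i=j$, and $s+2$ otherwise. So the matrix $(g_p(x_i+y_j))$ has $K+1$ distinct rows, and
$Sp_\phi(n)\not\equiv g_p(n)\pmod p$ for some $n=x_i+y_j$. This $n$ satisfies
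$w_p(n)\ge s+1$ and $n<p^{s+K+2}\le\exp_c(s+1)$, with $c$ independent of $s$.
Now let $s$ grow.

(ii) The number $p^i+(p-1)p^j$ is a power of $p$ if and only if $i=j$. The matrix of Theorem
\ref{th:hankel} for $s=1$ would thus have infinitely many distinct rows.
\end{proof}

\part{\Large Epilogue}

\section{Conclusions and open problems}

The residues of first order counting functions pass through three regimes. In arity at most
two they are ultimately periodic. In arity three they can already be complete for $\ModP$,
for all $m$ at once and for a class of hypergraphs (Theorem \ref{th:one}), but they remain
constrained at numbers with very few nonzero digits (Theorem \ref{th:hankel}). From arity
four on this constraint disappears (Theorem \ref{th:pre}), and all arities together give
exactly the residues of $\SP$ (Theorem \ref{th:char}).

Our characterization lets the arity grow with the running time of the machine. For a fixed
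arity we have necessary conditions and sufficient ones, but no exact description.

\begin{problem}
Characterize the residue sequences of $\FOL$-sentences of arity $r$, for each $r\ge3$.
Is the hierarchy strict above arity four?
\end{problem}

The sharp range in Theorem \ref{th:pre}(ii) was reached with several ternary relations.

\begin{problem}
Can $3$-uniform hypergraphs reach the same range, for all large $n$?
\end{problem}

Lemma \ref{lm:fix} holds for every logic, but the algorithm of Section \ref{s:alg} does not
handle quantification over sets.

\begin{problem}
Which sequences are the residues of $\MSOL$ or $\CMSOL$ counting functions of unrestricted
arity?
\end{problem}

\end{document}
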